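\documentclass[letterpaper]{article}
\usepackage[round]{natbib}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}

\newcommand{\Nj}{N^{-j}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cx}{\mathrm{cx}}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Ascending and Descending Vickrey Auctions with Compact Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lahaie and Lubin showed that compact competitive equilibrium prices give rise to compact universal competitive equilibrium prices, from which Vickrey payments can be read off, and asked whether the price path leading to them can be kept monotone. We show that the answer depends on the direction. Under the hypothesis of their theorem, there is always a single-path \emph{descending} Vickrey auction with lower envelope prices of polynomial size. For gross substitutes it takes as many rounds as a Dutch auction for one item. In contrast, every single-path \emph{ascending} Vickrey auction for five or more gross substitutes bidders and $m$ items needs prices of size $2^{\Omega(m)}$, in any price language and with any number of rounds. This is tight up to the constant in the exponent. For three bidders we construct an ascending Vickrey auction with prices of polynomial size.
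\end{abstract}

\section{Introduction}

The English auction reaches the Vickrey outcome for one item along a single rising price. For several items with gross substitutes valuations, rising item prices still find an efficient allocation, but they cannot always find the Vickrey-Clarke-Groves (VCG) payments \citep{gs00}. Two remedies are classical. One may run a separate item-price path for each marginal economy \citep{aus06}. Or one may keep a single ascending path and quote each agent a separate price for each of the $2^m$ bundles \citep{dsv07,mp07}.

\citet{ll25} showed that a single path need not carry so many prices. Their main theorem turns $d$-dimensional competitive equilibrium (CE) prices for the main and marginal economies into universal competitive equilibrium (UCE) prices, in which each agent faces the lower envelope of $n$ affine functions. They derive explicit auctions for the multi-unit and product-mix settings. They leave for future work the development of the gross substitutes auction, and the question of whether their transformation preserves ascending or descending prices.

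We determine whether compact prices and a single monotone path can be had together.
\begin{itemize}
\item \emph{Descending auctions exist in full generality.} Under the hypothesis of Lahaie and Lubin, UCE prices can be reached along a descending path of lower envelopes with polynomially many pieces (Theorem~\ref{thm:general}). For gross substitutes, $nm^2+1$ pieces and $\bar v+1$ rounds suffice, where $\bar v$ bounds the value of a single item (Theorem~\ref{thm:desc}).
\item \emph{Ascending auctions need exponential prices.} For $n\ge5$ gross substitutes agents, every ascending auction that computes the VCG outcome has price complexity $2^{\Omega(m)}$ (Theorem~\ref{thm:lower}). The bound covers lower envelopes over any embedding, and any other price language. It allows unlimited rounds and full reports of demand sets, and it does not require the auction to end at UCE prices.
\item \emph{Three agents are an exception.} For $n=3$ there is an ascending Vickrey auction whose prices are built from $O(m^2)$ affine functions (Theorem~\ref{thm:three}).
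\end{itemize}
Thus the UCE transformation cannot preserve ascending prices, and neither can any replacement of subexponential size. The exponentially many bundle prices in the auctions of \citet{dsv07} and \citet{mp07} are unavoidable. We do not settle the ascending case for exactly four agents.

The asymmetry has a simple cause. Rising prices use up an agent's utility, and once a bundle is priced above its value it is never demanded again. In our hard instances each of three agents has exponentially many bundles whose values may lie well below those of similar bundles. One of these will be needed for a VCG payment, and which one depends on information that the other agents reveal only when their utility is low. Some agent's utility has to become low first. By then the seller has lost access to the needed bundle, unless the prices have tracked that agent's valuation in exponential detail.

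\textit{Incentives.} We assume truthful reports throughout. If reports are required to be consistent with some valuation in the domain, the usual VCG argument makes truthful reporting an ex post equilibrium of our auctions. The lower bound is informational and makes no use of incentives.

\textit{Related Work.} Earlier impossibility results for ascending Vickrey auctions with substitutes concern particular price structures. \citet{gs00} treat anonymous item prices, and \citet{mis04} treats primal-dual auctions whose prices are linear or anonymous. \citet{bn10} prove that ascending auctions for general valuations need both nonlinear and personalized prices. None of these results excludes compact prices that are both nonlinear and personalized. \citet{drv22} prove an exponential communication bound for dominant-strategy mechanisms with gross substitutes, which \citet{qiu26} extends to approximation. That obstacle comes from incentives rather than from monotone prices. On the positive side, \citet{mp09} give descending Vickrey auctions for unit demand and for identical items, and \citet{dtv26} give an ascending one for items in quality tiers.

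We borrow several tools. The matroids in our lower bound are a variant of those of \citet{bh18}. Running the ellipsoid method with demand queries goes back to \citet{ns06}. Our explicit auctions use the augmenting paths of matroid partition and weighted matroid intersection \citep{edm65,fra81}, whose reading as a descending auction appears in \citet{plw20}.

\textit{Outline.} Section~\ref{sec:model} sets up the model. Section~\ref{sec:desc} gives the descending auctions, Section~\ref{sec:lower} the lower bound, and Section~\ref{sec:three} the ascending auction for three agents. Section~\ref{sec:conc} concludes. Two proofs are deferred to Appendix~\ref{app}.

\section{The Model}\label{sec:model}

Each agent $i\in N=\{1,\dots,n\}$, where $n\ge2$, has a finite set of bundles that contains the empty bundle $\emptyset$, and a nonnegative integer valuation $v_i$ with $v_i(\emptyset)=0$. The set of feasible allocations is closed under emptying an agent's bundle. Lemma~\ref{lem:sandwich} and Theorem~\ref{thm:general} hold in this generality. Elsewhere we use the \emph{item model}: bundles are subsets of a set $M$ of $m$ items, an allocation consists of disjoint bundles, and valuations are monotone.

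For $j\in N$, \emph{economy} $j$ consists of the agents $\Nj=N\setminus\{j\}$. Economy $0$ is the main economy $N^{-0}=N$. We write $V(\Nj)$ for the optimal welfare of economy $j$. A \emph{VCG outcome} is an efficient allocation $(S_i)_{i\in N}$ together with the payment $V(\Nj)-\sum_{i\ne j}v_i(S_i)$ for each $j\in N$.

\subsection{UCE Prices}

Agent $i$ faces a nonnegative price function $\rho_i$ with $\rho_i(\emptyset)=0$, and its \emph{demand set} $D_i(\rho_i)$ consists of the maximizers of $v_i-\rho_i$. Prices are \emph{CE prices} of an economy if some allocation of that economy maximizes revenue and gives every agent in it a demanded bundle. They are \emph{UCE prices} if this holds in all $n+1$ economies. UCE prices and the demand sets at those prices determine a VCG outcome \citep{par02,mp07}: take an allocation $(S_i)$ that the prices support in the main economy, and charge $j$ the maximum revenue in economy $j$ minus $\sum_{i\ne j}\rho_i(S_i)$.

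Following \citet{ll25}, an \emph{embedding} $\phi_i$ maps bundles to $\mathbf R^d$, with $\phi_i(\emptyset)=0$. A vector $p\in\mathbf R^d$ is a \emph{CE vector} of an economy if the functions $p\cdot\phi_i$ satisfy the CE conditions there. Put
\[
\pi_i(p)=\max_S\,\bigl[v_i(S)-p\cdot\phi_i(S)\bigr],\qquad T_i^p(S)=p\cdot\phi_i(S)+\pi_i(p),
\]
and let $D_i(p)$ be the set of maximizers. Then $T_i^p\ge v_i$, with equality exactly on $D_i(p)$. Part (b) of the next lemma is the argument behind the UCE theorem of Lahaie and Lubin, in the form we need.

\begin{lemma}\label{lem:sandwich}
Suppose that $\rho_i\ge v_i-c_i$ for constants $c_i$.
\begin{enumerate}
\item[(a)] Suppose that $\rho_i\le T_i^p-c_i$ on a family $\mathcal B$ of bundles that meets $D_i(p)$. Then $S\in\mathcal B$ lies in $D_i(p)$ if and only if $S\in D_i(\rho_i)$ and $\rho_i(S)=T_i^p(S)-c_i$.
\item[(b)] Suppose that each economy $j$ has a CE vector $p^j$ with $\rho_i\le T_i^{p^j}-c_i$ for all $i\in\Nj$. Then the $\rho_i$ are UCE prices.
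\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the two bounds on $\rho_i$ coincide on $\mathcal B\cap D_i(p)$. The maximum utility is therefore $c_i$, and $D_i(\rho_i)$ is the set where $\rho_i=v_i-c_i$. The claim follows. In (b), take an allocation supported by $p^j$. Its bundles are demanded at $\rho$ and meet the upper bounds with equality. It maximizes the sum of those upper bounds, so it maximizes revenue.
\end{proof}

\subsection{Monotone Auctions and Price Complexity}

An \emph{auction} is a deterministic procedure with finitely many rounds. In round $t$ it quotes a price function $\rho_i^t$ to each agent, who reports all of $D_i(\rho_i^t)$. The prices, the decision to stop and the outcome depend only on the reports received so far.

\begin{definition}
An auction is a \emph{Vickrey auction} for a domain of valuations if it outputs a VCG outcome on every profile in the domain. It is \emph{ascending} if $\rho_i^t(S)$ is nondecreasing in $t$ for every $i$ and $S$, and \emph{descending} if it is nonincreasing.
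\end{definition}

Payments need not equal the final prices. The normalization $\rho_i^t(\emptyset)=0$ is essential, since otherwise any path could be made monotone by adding constants.

\begin{definition}
In the item model, the \emph{complexity} $\cx(\cP)$ of a family $\cP$ of price functions is the binary logarithm of the number of distinct sublevel sets $\{S:\rho(S)<\theta\}$, over $\rho\in\cP$ and $\theta\in\mathbf R$. The \emph{price complexity} of an auction is $\max_i\cx(\cP_i)$, where $\cP_i$ consists of all functions that it quotes to agent $i$ on any profile in its domain.
\end{definition}

Complexity is at most $2^m$. If the functions have $b$-bit descriptions, it is at most $b+m+1$. If they are obtained by a fixed formula of minima and maxima from $\ell$ affine functions of a $d$-dimensional embedding, with arbitrary real coefficients, it is at most $\ell(d+1)(m+1)$. Indeed, by the Sauer--Shelah lemma, halfspaces in $\mathbf R^d$ cut out at most $(2^m+1)^{d+1}$ subsets of $2^m$ points.

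\subsection{Gross Substitutes}

For item prices $p\in\mathbf R^M$ we write $p(S)=\sum_{a\in S}p_a$, and $\chi_R$ is the indicator vector of $R$. A bundle $S$ is a \emph{neighbor} of $X$ if $|S\setminus X|\le1$ and $|X\setminus S|\le1$. This includes $S=X$. A vector $p\ge0$ is \emph{Walrasian} for a set $E$ of agents if they have disjoint demanded bundles that cover all items of positive price. Walrasian vectors are CE vectors. We use the following known facts about gross substitutes (GS) valuations.
\begin{enumerate}
\item[(G1)] A set function $v$ is GS if and only if it is submodular and, for all $S$ and all distinct $a,b,c\notin S$, the largest of
\[
v(S+a+b)+v(S+c),\qquad v(S+a+c)+v(S+b),\qquad v(S+b+c)+v(S+a)
\]
is attained at least twice \citep{rgp02}. Hence GS is preserved by positive scaling, by adding a concave function of $|S|$, by sums over disjoint ground sets, and by passing to $S\mapsto v(M\setminus S)$.
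\item[(G2)] At item prices $p$, a bundle that is at least as good as all its neighbors is demanded, and $D_i(p)$ is a generalized matroid. Matroid rank functions are GS \citep{gs99,mur03}.
\item[(G3)] The function $L_E(p)=p(M)+\sum_{i\in E}\pi_i(p)$ is submodular. Its nonnegative minimizers are the Walrasian vectors for $E$, and one of them is integer. Suppose that an integer $p\ge0$ lies below an integer Walrasian vector $p^*$. Then the ascending item-price auction started at $p$ reaches a Walrasian vector within $\|p^*-p\|_\infty$ steps, each of which adds a vector $\chi_R$ computed from the demand sets \citep{aus06,msy16}.
\end{enumerate}
Both of our explicit auctions rest on the following standard step, whose proof is recalled in Appendix~\ref{app}.

\begin{lemma}\label{lem:step}
Let the agents be GS, let $p$ be integer, and let $X_i\in D_i(p)$. Suppose that the seller knows which neighbors of each $X_i$ lie in $D_i(p)$.
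\begin{enumerate}
\item[(a)] Let the $X_i$ be disjoint, with a nonempty set $Z$ of unassigned items. The seller can make one of two moves. An \emph{augmentation} finds new disjoint bundles in the $D_i(p)$ whose unassigned set is $Z$ minus one item. A \emph{price step} finds $R\supseteq Z$ with $X_i\in D_i(p-\chi_R)$ for all $i$, and replaces $p$ by $p-\chi_R$. In two consecutive price steps, the second set $R$ contains the first.
\item[(b)] The same holds for two agents whose bundles cover $M$, with ``cover $M$'' in place of ``disjoint'', their intersection in place of the unassigned set $Z$, and $p+\chi_R$ in place of $p-\chi_R$.
\end{enumerate}
\end{lemma}

\section{Descending Auctions}\label{sec:desc}

Our descending auctions maintain $\rho_i\ge v_i$. Since the empty bundle is free, the demanded bundles are then exactly those priced at their value. Adding a piece $T_i^p$ to the envelope preserves this invariant and can only lower prices.

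\subsection{General Embeddings}

\citet{ll25} assume that the allocation LP of every economy has an integer optimal solution, which gives each economy a CE vector. Nothing more is needed for a descending path.

\begin{theorem}\label{thm:general}
Suppose that values and the coordinates of the embeddings are integers of absolute value at most $U$, and that every economy has a CE vector in $\mathbf R^d$. Then there is a descending Vickrey auction that ends at UCE prices and in which every quoted $\rho_i$ is, on nonempty bundles, the lower envelope of $\mathrm{poly}(n,d,\log U)$ affine functions of $\phi_i$.
\end{theorem}
\begin{proof}
Start with price $U$ for every nonempty bundle. We first show how to \emph{query} agent $i$ at a rational vector $p$ at the cost of one new piece. Choose $\epsilon>0$ such that $1$ and all entries of $p$ lie in $\epsilon\mathbf Z$. Quote $\min\{\rho_i,\ p\cdot\phi_i+\alpha\}$, where $\alpha\in\epsilon\mathbf Z$ descends in steps of $\epsilon$ from an upper bound on $\pi_i(p)$. While $\alpha\ge\pi_i(p)$, these prices are at least $v_i$. Some demanded bundle $S$ then has price $p\cdot\phi_i(S)+\alpha$ if and only if $\alpha=\pi_i(p)$. Stop at that point. The seller has learned $\pi_i(p)$, the set $D_i(p)$ and the values of its members, and $T_i^p$ has joined the envelope.

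For each economy $j$, consider the LP in the variables $(p,\pi,\mu)$ that minimizes $\mu+\sum_{i\in\Nj}\pi_i$ subject to
\[
\pi_i\ge v_i(S)-p\cdot\phi_i(S)\quad\text{for all $i\in\Nj$ and $S$},\qquad
\mu\ge\sum_{i\in\Nj}p\cdot\phi_i(S_i)\quad\text{for all allocations $(S_i)$}.
\]
Summing the constraints of an efficient allocation shows that the objective is at least $V(\Nj)$. A CE vector attains this bound. So those constraints are tight at every optimum, and every optimal $p$ is a CE vector.

One query per agent gives a separation oracle. The LP has at most $d+n+1$ variables, and its constraints have polynomial encoding length. The ellipsoid method therefore finds an optimal $p^j$ with polynomially many oracle calls \citep[Chapter~6]{gls88}. Finally, query every $i\in\Nj$ at $p^j$. Once this has been done for all $j$, Lemma~\ref{lem:sandwich}(b) applies with $c_i=0$.
\end{proof}

Theorem~\ref{thm:general} bounds the size of the prices but not the number of rounds. For gross substitutes we can bound both.

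\subsection{Gross Substitutes}

\begin{algorithm}[t]
\SetAlgoNoLine
\KwIn{An integer $\bar v$ that bounds every agent's value for a single item.}
For each economy $j$, set $p^j=\bar v\chi_M$ and $X_i^j=\emptyset$ for all $i\in\Nj$\;
\While{some economy is unfinished}{
Quote to each $i$ the minimum of $T_i^p$ over all current and past vectors $p$ of the economies containing $i$, and collect the demand sets\;
\For{each unfinished economy $j$}{
Augment by Lemma~\ref{lem:step}(a) as long as possible\;
\eIf{no unassigned item has a positive price}{declare $j$ finished\;}{make the price step $p^j\leftarrow p^j-\chi_R$\;}
}
}
\Return the VCG outcome determined by the last prices and demand sets\;
\caption{Descending Vickrey auction for gross substitutes}\label{alg:desc}
\end{algorithm}

\begin{theorem}\label{thm:desc}
For GS valuations, Algorithm~\ref{alg:desc} is a descending Vickrey auction. It ends at UCE prices within $\bar v+1$ rounds, and each quoted price function is the lower envelope of at most $nm^2+1$ affine functions of the items.
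\end{theorem}
\begin{proof}
By submodularity, $\pi_i(\bar v\chi_M)=0$ and the empty bundle is demanded at the start. A price step raises $\pi_i(p^j)$ by $|X_i^j\cap R|$, so the seller can compute every piece. The quoted prices descend, are at least $v_i$, and vanish at $\emptyset$. By Lemma~\ref{lem:sandwich}(a) with $c_i=0$, the reports reveal every $D_i(p^j)$.

The unassigned set of an economy only shrinks, and it is contained in every set $R$. After $t$ price steps the unassigned items therefore have price $\bar v-t$, and no item is cheaper. So each economy finishes within $\bar v+1$ rounds at a Walrasian vector. Lemma~\ref{lem:sandwich}(b) shows that the last prices are UCE prices.

Call a maximal sequence of price steps with the same $R$ and no intervening augmentation a \emph{run}. In a given economy, $|Z|$ takes at most $m$ positive values, and $R$ only grows while $Z$ is fixed. Hence there are at most $m^2$ runs. Along a run, $T_i^{p-s\chi_R}(S)$ is affine in $s$, so only the two ends of the run matter to the minimum. Consecutive runs share an end, and agent $i$ belongs to $n$ economies with a common starting vector. This gives the bound on the number of pieces.
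\end{proof}

\section{A Lower Bound for Ascending Auctions}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For $n\ge5$, every ascending Vickrey auction for GS valuations on $m$ items has price complexity $2^{\Omega(m)}$. This holds even when all marginal values are integers bounded by an absolute constant.
\end{theorem}

In particular, lower envelopes of $\ell$ pieces over a $d$-dimensional embedding require $\ell d=2^{\Omega(m)}$. The auction of \citet{mp07} has price complexity at most $2^m$, so only the constant in the exponent can be improved. We have not tried to optimize it. Throughout this section, $\eta=\lfloor m/90000\rfloor\ge1$ and $g=30000\eta$.

\subsection{Valuations with Holes}

The building block is a valuation in which an arbitrary subfamily of exponentially many large bundles has depressed values. We call the members of $\cH$ below \emph{holes}. The proof is in Appendix~\ref{app}.

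\begin{lemma}\label{lem:holes}
Let $|G|=g$ and $r\in\{54\eta,72\eta\}$. There is a family $\cC$ of at least $2^\eta$ subsets of $G$, each of size $r$, such that for every $\cH\subseteq\cC$ there is a GS valuation $u^\cH$ on $G$ with the following properties.
\begin{enumerate}
\item[(i)] Marginal values lie in $\{0,\dots,20\}$. They are positive when an item is added to a set of fewer than $g-r$ items.
\item[(ii)] For $y\in\cC$, the value $u^\cH(G\setminus y)$ is $20(g-r)$ if $y\notin\cH$, and is smaller by $19(r-15\eta)$ if $y\in\cH$.
\item[(iii)] For $y\in\cH$, lowering the value of the single bundle $G\setminus y$ by $1$ leaves a monotone GS valuation.
\end{enumerate}
\end{lemma}

\subsection{The Instances}

Take disjoint sets $M_1,M_2,M_3$ of $g$ items each. Any other items are worthless, and agents beyond the fifth have zero valuations. Agents $1,2,3$ have the parameters in Table~\ref{tab}.

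\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\toprule
$i$ & $r_i$ & $k_i$ & $\Theta_i$ & $\Delta_i=19\Theta_i(r_i-15\eta)$ & blocker $\beta(i)$ & pointing agents $P_i$\\
\midrule
1 & $72\eta$ & $54\eta$ & $1$ & $1083\eta$ & 5 & $\{2,3\}$\\
2 & $54\eta$ & $36\eta$ & $1$ & $741\eta$ & 3 & $\{1\}$\\
3 & $54\eta$ & $36\eta$ & $60000$ & $741\eta\Theta_3$ & 4 & $\{1\}$\\
\bottomrule
\end{tabular}
\caption{Parameters of the hard instances. In each row, $r_i=\sum_{j\in P_i}k_j$.}\label{tab}
\end{table}

Let $\cC_i$ be the family from Lemma~\ref{lem:holes} for $G=M_i$ and $r=r_i$. Given $\cH_i\subseteq\cC_i$, define the \emph{base profile} by
\[
v_i(S)=\Theta_i\,u^{\cH_i}(S\cap M_i)+a_i(S)\quad(i=1,2,3),\qquad v_4(S)=W|S\cap M_3|,\qquad v_5(S)=W|S\cap M_1|,
\]
where $a_1=a_2=0$, $a_3(S)=42|S\cap M_2|$ and $W=21\Theta_3$. All values are at most $U=Wg$.

For agent $i\le3$ and $y\in\cC_i$, a bundle $S$ has \emph{type $y$} if $S\cap M_i=M_i\setminus y$. Put $\bar v_i(S)=20\Theta_i(g-r_i)+a_i(S)$, which does not depend on $\cH_i$. For $S$ of type $y$,
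\begin{equation}\label{eq:type}
v_i(S)=\begin{cases}\bar v_i(S)-\Delta_i&\text{if }y\in\cH_i,\\ \bar v_i(S)&\text{otherwise.}\end{cases}
\end{equation}
A bundle $S$ is \emph{small} for $i$ if $|S\cap M_i|<k_i$. Small bundles are worth less than the depth of a hole:
\begin{equation}\label{eq:small}
v_i(S)\le\Delta_i-1\qquad\text{if $S$ is small for $i$.}
\end{equation}
Indeed, $v_i(S)<20\Theta_ik_i+a_i(M)$. The right-hand side is $1080\eta$ for $i=1$, is $720\eta$ for $i=2$, and is $720\eta\Theta_3+42g=\Delta_3$ for $i=3$.

Next we let the agents in $P_i$ point at a hole $y\in\cH_i$. Split $y$ into sets $z_j$ of size $k_j$, for $j\in P_i$. The profile $v^{i,y}$ is the base profile with each $v_j$, $j\in P_i$, replaced by
\begin{equation}\label{eq:pointer}
v_j(S)+(20\Theta_i+1)\min\bigl\{k_j,\ |S\cap(M_j\cup z_j)|\bigr\}.
\end{equation}
This is GS by (G1): on the ground set $M_j\cup z_j$ we have added a concave function of the cardinality, and the valuation is additive on the other items. The added term takes its maximum value on every bundle that is not small for $j$. Hence \emph{at any prices where $v_j$ demands no small bundle, the valuations $v_j$ and \eqref{eq:pointer} have the same demand set.}

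\begin{lemma}\label{lem:needed}
Let $y\in\cH_i$. When a Vickrey auction is run on $v^{i,y}$, agent $i$ demands a bundle of type $y$ in some round.
\end{lemma}
\begin{proof}
For each $j\le3$, the blocker $\beta(j)$ has a constant marginal value for the items of $M_j$, and it exceeds every other agent's marginal value for them. For $M_2$ the comparison is $42$ against at most $41$. For $M_1$ and $M_3$ it is $W$ against at most $20\Theta_3+21$. So in any economy that contains $\beta(j)$, every efficient allocation gives it all of $M_j$.

Consider an efficient allocation of the economy without $\beta(i)$. By Table~\ref{tab}, each $j\in P_i$ is present together with its own blocker, so $j$ receives nothing from $M_j$. It then values each item of $z_j$ at $20\Theta_i+1$. Agent $i$ values that item at no more than $20\Theta_i$, and the other agents present value it at zero. Hence $j$ receives $z_j$. The items of $M_i\setminus y$ are worthless to everyone present except $i$, who receives them all by Lemma~\ref{lem:holes}(i). So every efficient allocation of this economy gives $i$ a bundle of type $y$.

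Suppose that $i$ never demands such a bundle. Lower its value for all bundles of type $y$ by $\Theta_i$. The new valuation is GS by Lemma~\ref{lem:holes}(iii), and its marginal values are at most $W$. No report changes, so the auction outputs the same allocation and payments. That allocation is efficient for $v^{i,y}$, so it gives $M_i$ to $\beta(i)$, and the values of its bundles have not changed. But $V(N^{-\beta(i)})$ has strictly decreased. The VCG payment of $\beta(i)$ has therefore changed, a contradiction.
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that an ascending Vickrey auction has price complexity
\[
\kappa<\frac{2^\eta}{(U+1)(g+1)}.
\]
We derive a contradiction. This suffices because $U$ and $g$ are $O(m)$.

\emph{Choosing the holes.} For $i\le3$, a price function $\rho$ and an integer $\theta$, let
\[
F_i(\rho,\theta)=\{y\in\cC_i:\ \bar v_i(S)-\rho(S)>\theta\text{ for some $S$ of type $y$}\}.
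\]
Call a subfamily of $\cC_i$ \emph{simple} if it has the form $\bigcup_{\theta=0}^UF_\theta$, where each $F_\theta$ is empty or equals $F_i(\rho_\theta,\theta)$ for some $\rho_\theta\in\cP_i$. The function $\bar v_i$ takes at most $g+1$ values, so $F_\theta$ is determined by $g+1$ sublevel sets of $\rho_\theta$. The empty choice is covered, since the empty set is a sublevel set. There are thus at most $2^{(U+1)(g+1)\kappa}<2^{|\cC_i|}$ simple families. For each $i\le3$, fix a family $\cH_i\subseteq\cC_i$ that is not simple.

\emph{Choosing the agent.} Run the auction on the base profile. Let $\tau$ be the first round in which one of the agents $1,2,3$ demands a bundle that is small for it, and let $i$ be such an agent. If there is no such round, let $\tau$ be the last round and let $i=1$. For $t\le\tau$, let $\pi^t\in[0,U]$ be the maximum utility of agent $i$ in round $t$.

\emph{Choosing the hole.} For $\theta\in\{0,\dots,U\}$, let $t_\theta$ be the first round $t\le\tau$ with $\pi^t\le\theta$, and let $F_\theta=F_i(\rho_i^{t_\theta},\theta)$. If there is no such round, let $F_\theta=\emptyset$. No bundle has utility above $\theta$ in round $t_\theta$, so \eqref{eq:type} gives $F_\theta\subseteq\cH_i$. As $\cH_i$ is not simple, some $y\in\cH_i$ belongs to no $F_\theta$.

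Let $S$ have type $y$, let $t\le\tau$, and put $\theta=\lceil\pi^t\rceil$. Then $t_\theta\le t$. Since prices ascend and $y\notin F_\theta$,
\begin{equation}\label{eq:dead}
v_i(S)-\rho_i^t(S)\ \le\ \bar v_i(S)-\Delta_i-\rho_i^{t_\theta}(S)\ \le\ \lceil\pi^t\rceil-\Delta_i\ <\ \pi^t .
\end{equation}
So $S$ is not demanded in any round up to $\tau$.

\emph{The contradiction.} Now run the auction on $v^{i,y}$, in which the valuation of $i$ is unchanged. Before round $\tau$ of the base run, none of the agents $1,2,3$ demands a small bundle. The two runs therefore have the same reports before round $\tau$ and the same prices through round $\tau$. By \eqref{eq:dead}, agent $i$ demands no bundle of type $y$ in these rounds.

If no small bundle is demanded in round $\tau$ of the base run, the reports agree in that round too, and the new run stops there. Otherwise $\lceil\pi^\tau\rceil\le\Delta_i-1$ by \eqref{eq:small}. Then \eqref{eq:dead} shows that every bundle of type $y$ has negative utility in round $\tau$, and hence in all later rounds. In both cases no bundle of type $y$ is ever demanded, contrary to Lemma~\ref{lem:needed}.
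\end{proof}

\section{An Ascending Auction for Three Agents}\label{sec:three}

\begin{theorem}\label{thm:three}
For three GS agents there is an ascending Vickrey auction that ends at lower envelope UCE prices within $O(1+\max_iv_i(M))$ rounds. Each quoted price function is the minimum of at most three functions, each of which is the maximum of $O(m^2)$ affine functions of the items. The price complexity is therefore $O(m^4)$.
\end{theorem}

The marginal economies are now the three pairs of agents. We first clear them on a common clock, along which each active agent's utility falls by exactly one per round. We then clear the main economy.

\subsection{A Clock for Two Agents}

Fix a pair $E=\{i,i'\}$ and apply Lemma~\ref{lem:step}(b) repeatedly, starting from prices $q=0$ and $X_i=X_{i'}=M$. A \emph{state} $\sigma$ of this process records $q$, the two bundles, their intersection $Z$, and the number $\lambda$ of price steps made so far. It is \emph{open} if $Z\ne\emptyset$. The process ends at its first state that is not open, whose vector $q^E$ is Walrasian for $E$.

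Since $Z$ only shrinks and is contained in every $R$, we have $0\le q\le\lambda$, with $q=\lambda$ on $Z$. Writing $z=|Z|$, it follows that
\begin{equation}\label{eq:sum}
v_i(X_i)+v_{i'}(X_{i'})=\pi_i(q)+\pi_{i'}(q)+q(M)+z\lambda .
\end{equation}
Define the \emph{due time} of $\sigma$ and an affine function $f_i^\sigma$ by
\[
t(\sigma)=\lambda+v_i(M)-v_i(X_i)+v_{i'}(M)-v_{i'}(X_{i'}),\qquad f_i^\sigma=T_i^q-v_i(M)+t(\sigma).
\]
The first state is due at time $0$. A price step adds $1$ to the due time, and by \eqref{eq:sum} an augmentation adds $\lambda$. The seller can track $t(\sigma)$ in this way. It can also track $T_i^q-v_i(M)$, because $\pi_i(0)=v_i(M)$ and a price step lowers $\pi_i(q)$ by $|X_i\cap R|$.

\begin{lemma}\label{lem:clock}
Let $\sigma$ be open.
\begin{enumerate}
\item[(a)] $\pi_i(q)\le v_i(M)-t(\sigma)$. Equivalently, $f_i^\sigma(S)\le q(S)$ for all $S$.
\item[(b)] If $\sigma'$ precedes $\sigma$ and $S$ is a neighbor of the bundle $X_i$ of $\sigma$, then $f_i^{\sigma'}(S)\le f_i^\sigma(S)$.
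\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:sum},
\[
f_i^\sigma(S)=v_{i'}(M)-\pi_{i'}(q)-q(M\setminus S)-(z-1)\lambda .
\]
At $S=\emptyset$ this is at most $0$, because $v_{i'}(M)-q(M)\le\pi_{i'}(q)$ and $z\ge1$. This proves (a).

For (b), let $q',\lambda',z'$ belong to $\sigma'$, and put $e=q-q'$ and $\delta=\lambda-\lambda'$. Then $0\le e\le\delta$, with $e=\delta$ on $Z$. Also $z'\ge z$ and $\pi_{i'}(q')\ge\pi_{i'}(q)+e(X_{i'})$. Hence
\[
f_i^\sigma(S)-f_i^{\sigma'}(S)\ \ge\ e(X_{i'})-e(M\setminus S)-(z-1)\delta .
\]
Now $e(X_{i'})=e(M\setminus X_i)+z\delta$, while $e(M\setminus S)\le e(M\setminus X_i)+\delta$ because $|X_i\setminus S|\le1$. So the right-hand side is nonnegative.
\end{proof}

\subsection{The Auction}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
\emph{First phase.} In round $t=0,1,\dots$ the seller processes, for each pair, the open states due at time $t$. Let $\sigma_s^E$ be the first state of $E$ that is due at time $s$ or later, or is not open. It is known at the start of round $s$. Let $q_s^E$ be its vector, and call $E$ \emph{open in round $s$} if $\sigma_s^E$ is open. Put
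\[
h_i^{E,s}=T_i^{q_s^E}-v_i(M)+s,\qquad \rho_i^t=\min_{E\ni i}\ \max_{0\le s\le t}h_i^{E,s}.
\]
The seller quotes $\rho_i^t$ as long as one of the two pairs containing $i$ is open, and then freezes the prices of $i$ until the phase ends.

These prices ascend, and they are nonnegative since $h_i^{E,0}=0$. If $E$ is open in round $s$, Lemma~\ref{lem:clock}(a) gives
\begin{equation}\label{eq:open}
h_i^{E,s}(S)\le f_i^{\sigma_s^E}(S)\le q_s^E(S)\le q^E(S).
\end{equation}
A pair that is open in round $t$ was open in all earlier rounds, so $\rho_i^t(\emptyset)=0$.

We check that the seller can process an open state $\sigma$ of $E$, with vector $q$, in round $t=t(\sigma)$. States with the same due time have the same vector, so $h_i^{E,t}=f_i^\sigma$. Put $c_i=v_i(M)-t$. For both pairs containing $i$, the piece with $s=t$ is at least $v_i-c_i$, so $\rho_i^t\ge v_i-c_i$. For a neighbor $S$ of $X_i$, the first inequality in \eqref{eq:open} and Lemma~\ref{lem:clock}(b) give $\rho_i^t(S)\le f_i^\sigma(S)=T_i^q(S)-c_i$. By Lemma~\ref{lem:sandwich}(a), the report reveals which neighbors of $X_i$ lie in $D_i(q)$. This is all that Lemma~\ref{lem:step}(b) needs.

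By Lemma~\ref{lem:clock}(a), no open state is due after time $\max_iv_i(M)$, which bounds the length of the phase. As in Theorem~\ref{thm:desc}, each pair has at most $m^2$ runs of price steps, along which $h_i^{E,s}$ is affine in $s$. It is also affine in $s$ on the at most $m+1$ intervals where $q_s^E$ stays constant after an augmentation. Only the ends of these intervals matter to the maximum, so $O(m^2)$ pieces suffice.

\emph{Second phase.} For each $i$, let $p_i$ be a vector $q^E$, $E\ni i$, with the smaller value of $\pi_i$. From now on the seller quotes
\begin{equation}\label{eq:second}
\rho_i=\min\Bigl\{T_i^{p_i},\ \min_{E\ni i}T_i^{q^E}\Bigr\}-\pi_i(p_i),
\end{equation}
which is nonnegative and vanishes at $\emptyset$.

The switch lowers no price. Let $t_i$ be the last round in which $i$ had an open pair. Lemma~\ref{lem:clock}(a) and the monotonicity of $\pi_i$ give $v_i(M)-t_i\ge\pi_i(p_i)$. Hence $h_i^{E,s}\le T_i^{q^E}-\pi_i(p_i)$ for all $s\le t_i$ in which $E$ is not open. The same inequality holds when $E$ is open, by \eqref{eq:open} and $\pi_i(q^E)\ge\pi_i(p_i)$.

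Raising $p_i$ raises every piece of \eqref{eq:second} and keeps the price of $\emptyset$ at zero. By Lemma~\ref{lem:sandwich}(a), the reports reveal $D_i(p_i)$. By (G2) and integrality, adding $\chi_R$ to $p_i$ lowers $\pi_i(p_i)$ by $\min_{S\in D_i(p_i)}|S\cap R|$, so the seller can update \eqref{eq:second}. The seller raises every $p_i$ by such steps to the coordinatewise maximum $q^\vee$ of the three vectors $q^E$. It then runs the ascending auction of (G3) for the main economy, with the common vector $p_1=p_2=p_3$.

To apply (G3), we need an integer Walrasian vector above $q^\vee$. If $p$ is one for $N$, submodularity gives
\[
L_E(p\vee q^E)\le L_E(p)+L_E(q^E)-L_E(p\wedge q^E)\le L_E(p).
\]
The third agent's utility at $p\vee q^E$ is no higher than at $p$, so $p\vee q^E$ also minimizes $L_N$. Doing this for all three pairs gives the required vector. Walrasian prices are at most $\max_iv_i(M)$, which bounds the length of the phase. At the end, \eqref{eq:second} gives UCE prices by Lemma~\ref{lem:sandwich}(b) with $c_i=\pi_i(p_i)$.
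\end{proof}

\section{Conclusion}\label{sec:conc}

Compact UCE prices can always be approached from above at a polynomial cost in size. Approaching them from below can require exponentially large prices, even for gross substitutes, where ascending item prices clear each economy on its own.

Some questions remain. We do not know whether four agents admit a compact ascending Vickrey auction. Our three-agent auction uses maxima as well as minima of affine functions, and we do not know whether small lower envelopes alone suffice. Finally, $n+1$ ascending item-price paths suffice for gross substitutes while one compact path does not, and it would be interesting to know how many compact paths are needed.

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
For (a), draw an arc $a\to b$ if, for some $i$, we have $a\notin X_i$, $b\in X_i$ and $X_i+a-b\in D_i(p)$. Call $a$ a \emph{sink} if $a\notin X_i$ and $X_i+a\in D_i(p)$ for some $i$. Let $R$ be the set of items reachable from $Z$.

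If $R$ contains a sink, perform the exchanges along a shortest path from $Z$ to a sink, followed by the final addition. The path has no shortcuts, so each agent's exchanges can be made simultaneously within the generalized matroid $D_i(p)$. This is the augmentation step of matroid partition \citep{edm65,mur03}. The first item of the path becomes assigned, and every other item keeps its status.

Otherwise, no demanded neighbor of $X_i$ has more items in $R$ than $X_i$ does. Any other neighbor is worse by at least $1$ and has at most one more item in $R$. So $X_i\in D_i(p-\chi_R)$ by (G2). Arcs with both ends in $R$ survive the price step, so the next reachable set contains $R$.

The argument does not use monotonicity of the valuations or the signs of the prices. For (b), apply it to the functions $S\mapsto v_i(M\setminus S)$, the prices $-p$ and the disjoint bundles $M\setminus X_i$.
\end{proof}

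\begin{proof}[Proof of Lemma~\ref{lem:holes}]
\emph{The family.} A uniformly random $r$-subset of $G$ shares at least $\eta$ items with a fixed $r$-subset with probability at most
\[
\binom r\eta\Bigl(\frac rg\Bigr)^\eta\le\Bigl(\frac{e\cdot72^2}{30000}\Bigr)^\eta\le2^{-\eta}.
\]
Greedy selection thus gives a family $\cC$ of at least $2^\eta$ sets whose pairwise intersections have size at most $\eta$.

\emph{A matroid.} We adapt the construction of \citet{bh18}. Let $\gamma(j)=15\eta j-\eta\binom j2$. On $0\le j\le10$ this function is increasing and at least $\eta j$, and $\gamma(6)=75\eta\ge r$. For $J\subseteq\cH$, let $A_J$ be the union of the members of $J$, and put $c_J(Y)=|Y\cap A_J|-\gamma(|J|)$. Define
\[
c(Y)=\max\Bigl\{|Y|-r,\ \max_{J\subseteq\cH,\ |J|\le5}c_J(Y)\Bigr\}.
\]
For $6\le|J|\le10$ we have $c_J(Y)\le|Y|-r$, so $c_J\le c$ whenever $|J|\le10$.

We claim that $c$ is supermodular. Let $|J|,|J'|\le5$ and $\omega=\eta\,|J\setminus J'|\,|J'\setminus J|$. The set $(A_J\cap A_{J'})\setminus A_{J\cap J'}$ has at most $\omega$ items, and
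\[
\gamma(|J|)+\gamma(|J'|)=\gamma(|J\cup J'|)+\gamma(|J\cap J'|)+\omega .
\]
Therefore $c_J(Y)+c_{J'}(Y')\le c_{J\cup J'}(Y\cup Y')+c_{J\cap J'}(Y\cap Y')$. Also $(|Y|-r)+c_{J'}(Y')\le(|Y\cup Y'|-r)+c_{J'}(Y\cap Y')$, and $|Y|-r$ is modular. These cover all choices of maximizing terms at $Y$ and $Y'$, which proves the claim.

Adding an item increases $c$ by $0$ or $1$, and $c(G)=g-r$ since $5r\le g-r$. Hence $w(S)=g-r-c(G\setminus S)$ is a matroid rank function. Put
\[
u(S)=u^\cH(S)=19\,w(S)+\min\{|S|,\ g-r\}.
\]
This is GS by (G1) and (G2), and it satisfies (i).

\emph{Values near $y$.} If $y\in\cC\setminus\cH$, then $|y\cap A_J|\le\eta|J|\le\gamma(|J|)$, so $c(y)=0$. If $y\in\cH$ and $Y$ is a neighbor of $y$, then
\begin{equation}\label{eq:local}
c(Y)=|Y\cap y|-15\eta .
\end{equation}
Indeed, $J=\{y\}$ attains this value, which is at least $1$. The term $|Y|-r$ and the terms with $y\notin J$ are at most $1$. The terms with $y\in J$ and $|J|\ge2$ are at most $|Y\cap y|+1-29\eta$. Taking $Y=y$ proves (ii).

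\emph{The perturbation.} Let $y\in\cH$ and $x=G\setminus y$, and lower $u(x)$ by $1$. Monotonicity survives by (i). Submodularity amounts to the inequalities $u(S+a)+u(S+b)\ge u(S+a+b)+u(S)$, and one of these can only be harmed if $x$ appears on the left. In that case $|S|=g-r-1$, and the term $\min\{|S|,g-r\}$ provides slack $1$.

It remains to check the three sums in (G1). The set $x$ occurs in at most one of them. If $x=S+a+b$, the other two are $u(x-b+c)+u(x-a)$ and $u(x-a+c)+u(x-b)$. If $x=S+c$, they are $u(x+a)+u(x-c+b)$ and $u(x+b)+u(x-c+a)$. In both cases \eqref{eq:local} shows that they are equal. Since $u$ is GS, the sum containing $x$ does not exceed them, and this remains true after it is lowered. This proves (iii).
\end{proof}

\end{document}
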